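\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{A simple unital $C^*$-algebra with non-zero third cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuous Hochschild cohomology $H^n(A,A)$ of a simple unital $C^*$-algebra $A$, which is zero for $n=1$ by a theorem of Sakai. We prove that this theorem does not extend to all degrees: if $A$ is the reduced $C^*$-algebra of a free group on at least $\aleph_2$ generators, then $H^3(A,A)$ has dimension at least $2^{\aleph_1}$. The non-trivial cocycles are given explicitly.
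\end{abstract}

\maketitle

\section{Introduction}

For a $C^*$-algebra $A$, let $H^n(A,A)$ denote the $n$-th continuous Hochschild cohomology group of $A$ with coefficients in $A$. Thus $H^1(A,A)$ is the space of derivations modulo the inner ones. The next two groups govern perturbations: Johnson \cite{Joh} and Raeburn and Taylor \cite{RT} proved that the product of $A$ is stable under small perturbations when
$$H^2(A,A)=H^3(A,A)=0.$$

Two classical theorems guarantee that $H^1(A,A)=0$. The first, due to Kadison \cite{Kad} and Sakai \cite{Sak1}, concerns von Neumann algebras. The second, due to Sakai \cite{Sak2}, concerns simple unital $C^*$-algebras. Kadison and Ringrose conjectured that the first theorem holds in every positive degree. After many partial results (see \cite{SS} and \cite{CPSS}), their conjecture was recently proved in \cite{OAI}.

Our subject is the corresponding problem for the second theorem: is $H^n(A,A)=0$ for every simple unital $C^*$-algebra $A$ and every $n\geq 1$? By \cite{OAI} the answer is positive for those simple unital $C^*$-algebras which are von Neumann algebras, such as $\mathrm{II}_1$ factors. We shall see that in general it is negative. If $\Gamma$ is a free group of rank at least $\aleph_2$, then its reduced $C^*$-algebra is simple and unital, and
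$$H^3(C^*_r(\Gamma),C^*_r(\Gamma))\neq 0.$$
We know of no earlier example of a simple unital $C^*$-algebra with $H^n(A,A)\neq0$ for some $n\geq1$. No additional set-theoretic axioms are used. However, the size of $\Gamma$ is essential to the proof, and we do not decide the problem for separable algebras.

Section 2 fixes the notation and states the results we quote. In Section 3 we attach a truncated derivation to each generator of $\Gamma$. We estimate sums of the coboundaries of these maps, with a constant that does not depend on the number of summands. The main tool is the Cotlar identity of Mei and Ricard \cite{MR}.

In Section 4 we transfer the values of these maps, which are finite matrices over $\Gamma$, to the von Neumann algebra $L(\Gamma)$. The transfer respects the bimodule operations modulo $C^*_r(\Gamma)$.

In Section 5 we consider bounded maps $C^*_r(\Gamma)\to L(\Gamma)$ which satisfy the Leibniz rule modulo $C^*_r(\Gamma)$. If such a map vanishes on uncountably many generators, we obtain a restriction on its value at any other generator.

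In Section 6 we combine these results. To every bounded function $\lambda$ on a set of cardinality $\aleph_1$ we associate a $3$-cocycle on $C^*_r(\Gamma)$, and we prove that it is a coboundary exactly when $\lambda$ has countable support. The theorem of \cite{OAI} is used once in that proof, in degree two.

\section{Notation and Preliminaries}

If $A$ is a $C^*$-algebra and $V$ a Banach $A$-bimodule, an \textit{$n$-cochain} is a bounded $n$-linear map $f:A^n\to V$. Its \textit{coboundary} is
\begin{align*}
df(a_0,\dots,a_n)={}&a_0f(a_1,\dots,a_n)+\sum_{j=1}^n(-1)^jf(a_0,\dots,a_{j-1}a_j,\dots,a_n)\\
&+(-1)^{n+1}f(a_0,\dots,a_{n-1})a_n.
\end{align*}
We have $d^2=0$, and $H^n(A,V)$ is the space of \textit{$n$-cocycles} ($df=0$) modulo the coboundaries of $(n-1)$-cochains. We use the same formula for multilinear maps on a group algebra.

\begin{theorem}\label{known}
Let $A\subseteq B(\mathcal H)$ be a $C^*$-algebra containing the identity, with weak closure $M$, and let $n\geq2$.
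\begin{itemize}
\item[(i)] $H^n(A,M)\cong H^n(M,M)$.
\item[(ii)] $H^n(M,M)=0$.
\end{itemize}
\end{theorem}

Part (i) is due to Johnson, Kadison and Ringrose \cite{JKR} (see also \cite[Chapter 3]{SS}), and part (ii) is \cite[Theorem 1.1]{OAI}. Neither has a separability hypothesis.
\medskip

From now on $\Gamma$ is a free group with an infinite basis $X$, and
$$A:=C^*_r(\Gamma),\qquad M:=L(\Gamma).$$
The algebra $A$ is simple and has a unique tracial state \cite{Pow,PS}. We write $\gen{Y}$ for the subgroup generated by $Y$, and $|w|$ for the length of $w\in\Gamma$. We use the inclusions $\Gamma\subseteq\C[\Gamma]\subseteq A\subseteq M\subseteq\ell^2(\Gamma)$, and $M$ acts on $\ell^2(\Gamma)$ by left multiplication. The coefficient of $x\in\ell^2(\Gamma)$ at $w$ is $x(w)$. Only countably many coefficients are non-zero, so $x$ involves only countably many generators. For $x,y\in M$ we write
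$$x\equiv y\quad\text{if}\quad x-y\in A.$$
Let $\tau$ be the trace of $M$ and $\|x\|_p:=\tau(|x|^p)^{1/p}$. A norm without a subscript is always the operator norm. Note that $\|x\|_4^2=\|x^*x\|_2\leq\|x\|\|x\|_2$ and $\|xy\|_2\leq\|x\|_4\|y\|_4$.

For $W\subseteq\Gamma$ let $P_W$ be the projection onto $\ell^2(W)$. If $G$ is a subgroup, $P_G$ restricts to the trace-preserving conditional expectation $E_G:M\to L(G)$, which maps $A$ onto $C^*_r(G)$. By the Schwarz inequality, every unital trace-preserving completely positive map on $M$ is contractive for $\|\cdot\|_2$ and $\|\cdot\|_4$.

We need two results of Haagerup \cite[Lemmas 1.2 and 1.4]{Haa}. The function $w\mapsto r^{|w|}$ is positive definite for $0<r<1$, and
\begin{equation}\label{haag}
\|x\|\leq(n+1)\|x\|_2\quad\text{if $x\in\C[\Gamma]$ is supported on words of length $n$.}
\end{equation}

Let $\F\subseteq B(\ell^2(\Gamma))$ be the linear span of the matrix units $e_{v,w}=ve_{1,1}w^{-1}$ $(v,w\in\Gamma)$. It is a $\C[\Gamma]$-bimodule. For $y\in\F$ we denote the Hilbert--Schmidt norm by $\|y\|_{\HS}$, and we put
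\begin{gather*}
\|y\|_{2,4}:=\sup\{\|y\eta\|_4:\ \eta\in\C[\Gamma],\ \|\eta\|_2\leq1\},\\
\tn{y}:=\max\{\|y\|_{\HS},\ \|y\|_{2,4},\ \|y^*\|_{2,4}\}.
\end{gather*}

\begin{remark}\label{split}
Let $X'$ be any basis of $\Gamma$ and $u\in X'$. Let $W$ be the set of elements whose reduced word over $X'$ begins with $u^{\pm1}$, and put $\pi:=P_W$ and $\pi^\perp:=1-\pi$. The sets $vW$ $(v\in\gen{X'\setminus\{u\}})$ are pairwise disjoint. So are the sets $u^n(\Gamma\setminus W)$ $(n\in\Z)$. Hence, for $x\in\C[\gen u]$ with $\tau(x)=0$,
$$\pi^\perp x\pi^\perp=0,\qquad\|x\pi^\perp\|=\|\pi^\perp x\|=\|x\|_2,\qquad\|x-\pi x\pi\|\leq2\|x\|_2.$$
\end{remark}

\section{Truncated derivations on $\C[\Gamma]$}

For $g\in X\cup X^{-1}$ let $W_g$ be the set of reduced words with last letter $g$. Define a partial isometry $S_g$ on $\ell^2(\Gamma)$ by $S_gw:=wg^{-1}$ for $w\in W_g$, and $S_gw:=0$ for the remaining $w\in\Gamma$. Let $B_g:=\gen{X\setminus\{g^{\pm1}\}}$ and $Q_g:=1-P_{B_g}$.

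\begin{definition}
For $a\in\C[\Gamma]$ put
$$\partial_g(a):=S_ga-aS_g,\qquad\chi_g(a):=\partial_g(a)-Q_g\partial_g(a)Q_g.$$
We call $\chi_g$ the \textit{truncated derivation} associated with $g$.
\end{definition}

The derivation $\partial_g$ is a group version of Voiculescu's free difference quotient, and $S_g$ plays the role of his dual operator \cite{Voi}.

\begin{remark}\label{basic}
Left multiplication by a letter $s$ preserves the last letter of $w$ unless $w=1$ or $w=s^{-1}$. Checking these two cases gives
$$\partial_g(g)=e_{1,1},\qquad\partial_g(s)=0\quad(s\neq g^{\pm1}).$$
In particular $S_g$ commutes with $L(B_g)$. By the Leibniz rule, both $\partial_g(w)$ and $\chi_g(w)$ are linear combinations of operators $ve_{1,1}v'$, where $vgv'=w$ and $v,v'$ lie in the subgroup generated by the letters of $w$. So these maps take values in $\F$. Both vanish on $\C[B_g]$ and are $\C[B_g]$-bimodule maps, and $\chi_g(g)=e_{1,1}$.

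The operator $S_g+S_{g^{-1}}^*$ is right multiplication by $g^{-1}$, which commutes with $M$. Therefore
\begin{equation}\label{adj}
\partial_g(a)=aS_{g^{-1}}^*-S_{g^{-1}}^*a,\qquad\partial_g(a)^*=\partial_{g^{-1}}(a^*),\qquad\chi_g(a)^*=\chi_{g^{-1}}(a^*).
\end{equation}
\end{remark}

\begin{lemma}\label{one}
Let $B$ be a subgroup of $B_g$, let $a,\zeta\in\C[\Gamma]$ and $\eta\in\C[B]$.
\begin{itemize}
\item[(i)] $\|S_gmP_B\|_{\HS}\leq\|m\|_2$ for all $m\in M$. Moreover $\partial_g(a)P_B=S_gaP_B$, and $\partial_g(a)P_B$ and $P_B\partial_g(a)$ have Hilbert--Schmidt norm at most $\|a\|_2$.
\item[(ii)] The element $P_B\partial_g(a)\zeta$ of $\C[B]$ has operator norm at most $\|a\|\|\zeta\|_2$.
\item[(iii)] $\|S_g(a\eta)\|_4^2\leq4\|a\|\|a\|_2\|\eta\|_2^2$.
\item[(iv)] If $z=\partial_g(a)\zeta$, then $\|E_B(z^*z)\|\leq4\|a\|^2\|\zeta\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The map $(w,v)\mapsto wv^{-1}$ is injective on $W_g\times B$, so
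$$\|S_gmP_B\|_{\HS}^2=\sum_{v\in B}\sum_{w\in W_g}|m(wv^{-1})|^2\leq\|m\|_2^2.$$
The other assertions follow from $S_gP_B=0$ and \eqref{adj}.

(ii). For $h\in\C[B]$ we have $hP_B\partial_g(a)\zeta=P_B\partial_g(ha)\zeta$. By (i), its $2$-norm is at most $\|h\|_2\|a\|\|\zeta\|_2$. This suffices, because the operator norm of an element of $\C[B]$ equals the norm of right multiplication by it on $\ell^2(B)$.

(iii). We use the free Cotlar identity of \cite{MR}, whose proof in this case is short. Let $\iota$ be the indicator function of $W_g$. If $w$ is not an initial segment of $v$, then $v^{-1}w$ and $w$ have the same last letter. Hence
$$\big(\iota(w)-\iota(v^{-1}w)\big)\big(\iota(v)-\iota(w^{-1}v)\big)=0\qquad(v\neq w).$$
Put $P:=P_{W_g}$, $P':=P_{W_g^{-1}}$, $x:=a\eta$ and $z:=Px$. Multiplying the last equality by $\overline{x(v)}x(w)v^{-1}w$ and summing, we get
\begin{equation}\label{cotlar}
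z^*z=\|z\|_2^2\,1+P(z^*x)+P(z^*x)^*-PP'(x^*x).
\end{equation}
Assume that $\|\eta\|_2=1$. By (i), $\|z\|_2\leq\|a\|_2$ and
$$\|P(z^*a\eta)\|_2\leq\|z^*a\|_2\leq\|a\|\|a\|_2.$$
The coefficient of $x^*x$ at $w$ is $\sum_{v,v'\in B}\overline{\eta(v)}\,(a^*a)(vwv'^{-1})\,\eta(v')$, and the map $(v,w,v')\mapsto vwv'^{-1}$ is injective on $B\times(W_g\cap W_g^{-1})\times B$. So the Cauchy--Schwarz inequality gives $\|PP'(x^*x)\|_2\leq\|a^*a\|_2$. Thus each of the four terms in \eqref{cotlar} has $2$-norm at most $\|a\|\|a\|_2$. Since $S_g(a\eta)=zg^{-1}$, this proves (iii).

(iv). Every vector $\xi$ in the range of $S_{g^{-1}}^*$ is supported on $W_{g^{-1}}$, so $\|\xi h\|_2=\|\xi\|_2\|h\|_2$ for $h\in\C[B]$. The first formula in \eqref{adj} now gives
$$\tau(h^*E_B(z^*z)h)^{1/2}=\|zh\|_2\leq2\|a\|\|\zeta\|_2\|h\|_2,$$
as required.
\end{proof}

\begin{corollary}\label{chi}
We have $\tn{\chi_g(a)}\leq5\|a\|$ for all $a\in\C[\Gamma]$.
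\end{corollary}

\begin{proof}
Write $\chi_g(a)=P_{B_g}\partial_g(a)+Q_gS_gaP_{B_g}$, and note that $\|Q_gx\|_4\leq2\|x\|_4$. Parts (i)--(iii) of Lemma \ref{one} give $\|\chi_g(a)\|_{\HS}\leq2\|a\|$ and $\|\chi_g(a)\|_{2,4}\leq5\|a\|$. The adjoint is covered by \eqref{adj}.
\end{proof}

For the rest of this section fix $J\subseteq X$, and put $B:=\gen{X\setminus J}$ and $G_g:=\gen{B,g}$ $(g\in J)$. For $a\in M$ let
$$a_g:=E_{G_g}(a)-E_B(a)$$
be the part of $a$ supported on $G_g\setminus B$. The sets $G_g\setminus B$ are pairwise disjoint and are invariant under left and right multiplication by $B$. Hence, for $h\in L(B)$,
\begin{equation}\label{parts}
\|a_g\|\leq2\|a\|,\qquad\sum_{g\in J}\|ha_g\|_2^2\leq\|ha\|_2^2,\qquad\sum_{g\in J}\|a_gh\|_2^2\leq\|ah\|_2^2.
\end{equation}

The following lemma is the elementary case $p=4$ of the free Rosenthal inequality \cite{JPX}.

\begin{lemma}\label{ros}
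Let $z_g\in\C[\Gamma]$ be supported on $G_g\setminus B$ $(g\in J)$, with only finitely many $z_g$ non-zero. Then
$$\Big\|\sum_gz_g\Big\|_4^4\leq\Big\|\sum_gE_B(z_g^*z_g)\Big\|_2^2+\Big\|\sum_gE_B(z_gz_g^*)\Big\|_2^2+\sum_g\|z_g\|_4^4\leq3\Big(\sum_g\|z_g\|_4^2\Big)^2.$$
\end{lemma}

\begin{proof}
Expand the left side as the sum of the terms $\tau(z_{g_1}^*z_{g_2}z_{g_3}^*z_{g_4})$. A term vanishes if some index occurs exactly once. Let $g\neq h$. The term with indices $(g,h,g,h)$ vanishes by the normal form in $G_g*_BG_h$. Since $G_g\cap G_h=B$, the terms with indices $(g,g,h,h)$ and $(g,h,h,g)$ are
$$\tau\big(E_B(z_g^*z_g)E_B(z_h^*z_h)\big)\quad\text{and}\quad\tau\big(E_B(z_gz_g^*)E_B(z_hz_h^*)\big).$$
These two expressions are non-negative for $g=h$ as well, and the first inequality follows. The second follows from $\|E_B(z^*z)\|_2\leq\|z\|_4^2$.
\end{proof}

\begin{proposition}\label{sum}
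There is an absolute constant $K$ with the following property. If $J\subseteq X$ and $\lambda$ is a bounded function on $J$, then the bilinear map
$$\psi_{J,\lambda}:\C[\Gamma]\times\C[\Gamma]\to\F,\qquad\psi_{J,\lambda}(a,b):=\sum_{g\in J}\lambda_g\,d\chi_g(a_g,b_g),$$
satisfies $\tn{\psi_{J,\lambda}(a,b)}\leq K\|\lambda\|_\infty\|a\|\|b\|$.
\end{proposition}

\begin{proof}
The sum is finite. Assume that $\|\lambda\|_\infty,\|a\|,\|b\|\leq1$, and put $e:=P_B$ and $f_g:=P_{G_g}-e$. On $\C[G_g]$ we have $\chi_g=\partial_g-f_g\partial_g(\cdot)f_g$, by Remark \ref{basic}. Since $\partial_g$ is a derivation,
$$d\chi_g(a_g,b_g)=-[a_g,f_g]\partial_g(b_g)f_g-f_g\partial_g(a_g)[f_g,b_g].$$
As $P_{G_g}$ commutes with $a_g$ and $b_g$, this equals $y_{1,g}-y_{2,g}+y_{3,g}-y_{4,g}$, where
\begin{align*}
y_{1,g}&:=a_ge\,\partial_g(b_g)f_g,\\
y_{2,g}&:=ea_g\partial_g(b_g)f_g=\big(e\,\partial_g(a_gb_g)-e\,\partial_g(a_g)b_g\big)f_g,\\
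y_{3,g}&:=f_g\partial_g(a_g)eb_g,\\
y_{4,g}&:=f_g\partial_g(a_g)b_ge=f_g\big(\partial_g(a_gb_g)e-a_g\partial_g(b_g)e\big).
\end{align*}
Put $y_i:=\sum_g\lambda_gy_{i,g}$. By Lemma \ref{one} (i), the Hilbert--Schmidt norms of the four operators above are at most $2\|b_g\|_2$, $4\|a_g\|_2$, $2\|a_g\|_2$ and $4\|b_g\|_2$, respectively. The projections $f_g$ are mutually orthogonal, so for fixed $i$ the operators $y_{i,g}$ are orthogonal in the Hilbert--Schmidt class. Thus $\|\psi_{J,\lambda}(a,b)\|_{\HS}\leq12$, by \eqref{parts}.

Now fix $\eta\in\C[\Gamma]$ with $\|\eta\|_2\leq1$, and write $\eta_0:=e\eta$ and $\eta_g=f_g\eta$.
\smallskip

\textit{Claim 1.} $\|y_1\eta\|_4$ and $\|y_3\eta\|_4$ are bounded by absolute constants.

The vectors $y_{1,g}\eta$ and $y_{3,g}\eta$ are supported on $G_g\setminus B$. Lemma \ref{one} (ii) gives $\|y_{1,g}\eta\|_4\leq4\|\eta_g\|_2$. The vector $eb_g\eta=eb_g\eta_g$ has $2$-norm at most $2\|\eta_g\|_2$, so Lemma \ref{one} (iii) gives $\|y_{3,g}\eta\|_4\leq16\|\eta_g\|_2$. Now apply Lemma \ref{ros}.
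\smallskip

\textit{Claim 2.} $\|y_2\eta\|_4\leq4$.

For $h\in\C[B]$, the operator $hy_{2,g}$ is obtained from $y_{2,g}$ on replacing $a_g$ by $ha_g$. Hence $\|hy_{2,g}\|_{\HS}\leq4\|ha_g\|_2$, and so $\|hy_2\eta\|_2\leq4\|h\|_2$ by orthogonality and \eqref{parts}. Since $y_2\eta\in\C[B]$, even its operator norm is at most $4$.
\smallskip

\textit{Claim 3.} $\|y_4\eta\|_4$ is bounded by an absolute constant.

We estimate the three terms of Lemma \ref{ros} for
$$z_g:=\lambda_gy_{4,g}\eta=\lambda_gf_g(z_g'-a_gz_g''),\quad\text{where}\quad z_g':=S_g(a_gb_g\eta_0),\quad z_g'':=S_g(b_g\eta_0).$$
By Lemma \ref{one} (iii), $\|z_g'\|_4^2\leq32\|b_g\|_2$ and $\|z_g''\|_4^2\leq8\|b_g\|_2$. So $\|z_g\|_4\leq23\|b_g\|_2^{1/2}$, and $\sum_g\|z_g\|_4^4\leq23^4$.

Next, $z_g=\lambda_g(x-E_B(x))$ with $x=\partial_g(a_g)b_g\eta_0$. Therefore $E_B(z_g^*z_g)\leq E_B(x^*x)$, and Lemma \ref{one} (iv) gives
$$\Big\|\sum_gE_B(z_g^*z_g)\Big\|\leq16\sum_g\|b_g\eta_0\|_2^2\leq16.$$

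Finally, let $p:=\sum_gE_B(z_gz_g^*)$ and $h:=p^{1/2}\in L(B)$. Then $h$ commutes with $S_g$ and $f_g$. We have $\|hz_g'\|_2\leq2\|ha_g\|_2$ by Lemma \ref{one} (i), and
$$\|ha_gz_g''\|_2^2=\tau\big(a_g^*pa_g\,z_g''(z_g'')^*\big)\leq\|a_g^*pa_g\|_2\|z_g''\|_4^2\leq16\|pa_g\|_2\|b_g\|_2.$$
Using \eqref{parts} and the Cauchy--Schwarz inequality, we obtain
$$\|p\|_2^2=\sum_g\|hz_g\|_2^2\leq8\tau(p)+32\|p\|_2\leq40\|p\|_2.$$
So $\|p\|_2\leq40$, which proves the claim.
\smallskip

The three claims bound $\|\psi_{J,\lambda}(a,b)\|_{2,4}$. By \eqref{adj} we have $d\chi_g(a_g,b_g)^*=d\chi_{g^{-1}}(b_g^*,a_g^*)$, so the same argument, applied to the basis $X^{-1}$, bounds the adjoint.
\end{proof}

\section{Transferring finite matrices to $L(\Gamma)$}

Fix distinct generators $t_1,t_2,\ldots\in X$, and put
$$\Gamma_k:=\gen{X\setminus\{t_j:\ j\geq k\}}.$$
These subgroups increase to $\Gamma$. Let $r_k:=1-2^{-k}$, and let $\Phi_k$ be the diagonal operator on $\ell^2(\Gamma)$ with $\Phi_kw=r_k^{|w|}w$ for $w\in\Gamma_k$, and $\Phi_kw=0$ for the remaining $w$. By Haagerup's results, $\Phi_k$ restricts to a unital trace-preserving completely positive map on $M$, and
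\begin{equation}\label{ultra}
\|\Phi_kx\|\leq C_k\|x\|_2\quad(x\in\C[\Gamma]),\qquad\text{where}\quad C_k:=\sum_{n\geq0}(n+1)r_k^n.
\end{equation}
Put
$$x_k:=\frac1{2n_k}\sum_{j=1}^{n_k}(t_k^j+t_k^{-j}),$$
where $n_k$ is so large that $2C_k\|x_k\|_2\leq64^{-k}$. Then $x_k$ is a self-adjoint contraction of trace zero whose spectrum contains $1$.

\begin{definition}
Let $\theta_k:\F\to\C[\Gamma_{k+1}]$ be the linear map given by
$$\theta_k(e_{v,w}):=(\Phi_kv)\,x_k\,(\Phi_kw)^*\qquad(v,w\in\Gamma).$$
\end{definition}

Clearly $\theta_k(y^*)=\theta_k(y)^*$. In the next proof we split $\theta_k(y)$ into diagonal, creation and annihilation parts, as is done for Khintchine inequalities in free products (see \cite{RX}).

\begin{lemma}\label{theta}
If $y\in\F$, $\tn y\leq1$ and $h\in L(\Gamma_k)$, then
$$\|h\theta_k(y)\|\leq\|h\|_4+64^{-k}\|h\|\qquad\text{and}\qquad\|\theta_k(y)\|_4\leq8^{-k}.$$
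\end{lemma}

\begin{proof}
Let $\tilde y:=\Phi_ky\Phi_k$, with matrix entries $\tilde y_{v,w}$, so that
$$\theta_k(y)=\sum_{v,w\in\Gamma_k}\tilde y_{v,w}\,vx_kw^{-1}.$$
Take $W$ and $\pi$ as in Remark \ref{split}, for $u=t_k$. Substituting $x_k=\pi x_k\pi+\pi x_k\pi^\perp+\pi^\perp x_k\pi$, we write $\theta_k(y)$ as a sum $T_1+T_2+T_3$.

Identify $\bigoplus_{v\in\Gamma_k}\ell^2(vW)$ with $\ell^2(\Gamma_k)\otimes\ell^2(W)$. On this space $hT_1=h\tilde y\otimes\pi x_k\pi$, and $T_1$ vanishes on its orthogonal complement. Since $\Phi_k$ is contractive for $\|\cdot\|_2$ and $\|\cdot\|_4$,
$$\|hT_1\|\leq\|h\tilde y\|\leq\|h\|_4\|y\|_{2,4}\leq\|h\|_4.$$
Next, $T_2=\sum_vv\pi x_k\pi^\perp b_v$, where $b_v:=\sum_w\tilde y_{v,w}w^{-1}$. The summands have orthogonal ranges, so \eqref{ultra} gives
$$\|T_2\|\leq\|x_k\|_2\Big(\sum_v\|b_v\|^2\Big)^{1/2}\leq C_k\|x_k\|_2\|y\|_{\HS}.$$
The same estimate applies to $T_3^*$, and the first inequality follows.

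In particular $\|\theta_k(y)\|\leq2$. The words $vt_k^jw^{-1}$ $(v,w\in\Gamma_k,\ j\neq0)$ are distinct, so $\|\theta_k(y)\|_2=\|x_k\|_2\|\tilde y\|_{\HS}\leq\|x_k\|_2$. Hence $\|\theta_k(y)\|_4^2\leq2\|x_k\|_2\leq64^{-k}$.
\end{proof}

To bound sums of such elements we follow their resolvents. This is a variant of the barrier method of Batson, Spielman and Srivastava \cite{BSS}.

\begin{proposition}\label{lift}
Let $(y_k)$ be a sequence in $\F$ with $\tn{y_k}\leq1$ for all $k$. Then $\sum_k\theta_k(y_k)$ converges in $\ell^2(\Gamma)$ to an element of $M$ of norm at most $10$.
\end{proposition}

\begin{proof}
The series converges in $\ell^2(\Gamma)$ by Lemma \ref{theta}, and closed balls of $M$ are closed in $\ell^2(\Gamma)$. By taking real and imaginary parts and changing signs, it is enough to prove that the partial sums are bounded above by $5$ when all $y_k$ are self-adjoint.

Put $z_k:=\theta_k(y_k)$ and $m_k:=z_1+\dots+z_k\in\C[\Gamma_{k+1}]$, with $m_0:=0$. We show by induction that $5-m_k$ is positive and invertible, and that its inverse $R_k$ satisfies
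$$\|R_k\|\leq2^k/5,\qquad\|R_k\|_4\leq(2-2^{-k})/5.$$
This is clear for $k=0$. Suppose that it holds for $k-1$. Since $R_{k-1}\in L(\Gamma_k)$, Lemma \ref{theta} gives
$$\|R_{k-1}z_k\|\leq\frac25+64^{-k}\,\frac{2^{k-1}}5\leq\frac12.$$
Thus the self-adjoint elements
$$5-m_{k-1}-sz_k=(5-m_{k-1})(1-sR_{k-1}z_k)\qquad(0\leq s\leq1)$$
are invertible. By continuity they are all positive. Taking $s=1$ we also get $\|R_k\|\leq2\|R_{k-1}\|$. Finally, $R_k-R_{k-1}=R_kz_kR_{k-1}$, so
$$\|R_k-R_{k-1}\|_4\leq\frac{4^k}{25}\,8^{-k}\leq\frac{2^{-k}}5.$$
This completes the induction.
\end{proof}

\begin{remark}\label{module}
For $N\subseteq\N$ we may now define a linear map $\Theta_N:\F\to M$ and an element $c_N\in M$ by
$$\Theta_N(y):=\sum_{k\in N}\theta_k(y),\qquad c_N:=\Theta_N(e_{1,1})=\sum_{k\in N}x_k.$$
If $v,w\in\Gamma_k$, then $\|\theta_k(e_{v,w})-vx_kw^{-1}\|\leq(|v|+|w|)2^{-k}$. These errors are summable, so $\Theta_N(e_{v,w})\equiv vc_Nw^{-1}$. Consequently
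$$\Theta_N(ayb)\equiv a\,\Theta_N(y)\,b\qquad(a,b\in\C[\Gamma],\ y\in\F).$$
\end{remark}

\section{Bounded maps which are derivations modulo $C^*_r(\Gamma)$}

By Corollary \ref{chi} and Proposition \ref{lift}, the map $\Theta_N\circ\chi_g$ is bounded. We now prove a result which prevents a bounded derivation modulo $A$ from taking the same values on the generators. The proof collects many jumps of a fixed size along a nested sequence of vectors. The idea of bounding a norm from below in this way goes back to the theory of averaging operators on spaces of continuous functions (see \cite{Dit}).

Let $P_+$ be the projection of $L^2(\mathbb T)=\ell^2(\Z)$ onto the non-negative frequencies.

\begin{lemma}\label{trig}
For every $\varepsilon>0$ there are trigonometric polynomials $\varphi$ and $\zeta$, both with zero constant term, such that
$$\|\varphi\|_\infty\leq1,\quad\|\varphi\|_2\leq\varepsilon,\quad\|\zeta\|_2=1,\quad\langle\varphi\zeta,\zeta\rangle=0,\quad|\langle[P_+,\varphi]\zeta,\zeta\rangle|\geq1/4.$$
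\end{lemma}

\begin{proof}
Choose a real trigonometric polynomial $p$ with $\|p\|_\infty=p(1)=1$ and $\|p\|_2\leq\varepsilon$. Choose a trigonometric polynomial $f$ with $\|f\|_2=1$ and $\langle pf,f\rangle\geq1/2$. For $n>\deg p+\deg f$ put
$$\varphi:=\tfrac12(z^{2n}-z^{-2n})p,\qquad\zeta:=\tfrac1{\sqrt2}(z^n+z^{-n})f.$$
Then
$$\varphi\zeta=\tfrac1{2\sqrt2}(z^{3n}+z^n-z^{-n}-z^{-3n})pf,\qquad\varphi P_+\zeta=\tfrac1{2\sqrt2}(z^{3n}-z^{-n})pf.$$
Comparing frequencies, we find that $\langle\varphi\zeta,\zeta\rangle=0$ and that $\langle P_+\varphi\zeta,\zeta\rangle=-\langle\varphi P_+\zeta,\zeta\rangle=\langle pf,f\rangle/4$.
\end{proof}

\begin{theorem}\label{rigid}
Let $Y\subseteq X$ be an uncountable set containing all $t_k$, and let $g\in X\setminus Y$. Let $D:A\to M$ be a bounded linear map such that $dD$ takes values in $A$ and $D(s)=0$ for all $s\in Y$. Then
$$\lim_k\,\langle D(g)\xi_k,\xi_k\rangle=\tau(D(g))$$
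whenever $\xi_k\in\C[\gen{t_k}]$ and $\|\xi_k\|_2=1$ for all $k$.
\end{theorem}

\begin{proof}
We may restrict $D$ to $C^*_r(\gen{Y,g})$ and compose it with $E_{\gen{Y,g}}$. So assume that $X=Y\cup\{g\}$. Suppose that the conclusion fails, and choose a free ultrafilter $\mathcal U$ on $\N$ along which the limit differs from $\tau(D(g))$.

If $\eta,\eta'\in\C[\Gamma_k]$, then $\langle\eta\xi_k,\eta'\xi_k\rangle=\langle\eta,\eta'\rangle$. Hence the formula
\begin{equation}\label{jump}
\langle\Lambda(m)\eta,\eta'\rangle:=\lim_{k\to\mathcal U}\langle m\eta\xi_k,\eta'\xi_k\rangle-\langle m\eta,\eta'\rangle\qquad(\eta,\eta'\in\C[\Gamma])
\end{equation}
defines a bounded $\C[\Gamma]$-bimodule map $\Lambda:M\to B(\ell^2(\Gamma))$ which vanishes on $\C[\Gamma]$, and therefore on $A$. It follows that $\Delta:=\Lambda\circ D$ is a derivation on $\C[\Gamma]$. It vanishes on $Y$, and $\langle\Delta(g)1,1\rangle\neq0$.

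Choose a countable set $X_0\subseteq X$, containing $g$ and all $t_k$, such that $m:=D(g)$ lies in $L(G_0)$, where $G_0:=\gen{X_0}$. For $v,w\in\Gamma_k$ we have
$$\langle mw\xi_k,v\xi_k\rangle-\langle mw,v\rangle=\sum_{j\neq0}m(vt_k^jw^{-1})\langle t_k^j\xi_k,\xi_k\rangle.$$
The words $vt_k^jw^{-1}$ are reduced, so this sum is zero unless $v,w\in G_0$. Thus the non-zero operator $y:=\Delta(g)g^{-1}$ satisfies $y=P_{G_0}yP_{G_0}$. Fix $\omega\in\C[G_0]$ with
$$\|\omega\|_2=1\quad\text{and}\quad\kappa:=|\langle y\omega,\omega\rangle|>0.$$
By the Leibniz rule, if $G$ is generated by a subset of $X$ containing $X_0$, then
\begin{equation}\label{supp}
\Delta(b)=P_G\Delta(b)P_G\qquad(b\in\C[G]).
\end{equation}

Starting from $\eta_0:=1$, we shall construct countable sets $X_0\subseteq X_1\subseteq\cdots\subseteq X$ and elements $a_i,\eta_i\in\C[G_i]$ with $\|\eta_i\|_2=1$, where $G_i:=\gen{X_i}$. Suppose that $X_{i-1}$ and $\eta_{i-1}$ are given. Choose $s_i\in Y\setminus X_{i-1}$ and put $u_i:=gs_i$. Then $\gen{G_{i-1},u_i}=G_{i-1}*\gen{u_i}$. Take $\varphi_i$ and $\zeta_i$ from Lemma \ref{trig}, for $\varepsilon=2^{-i}\|\eta_{i-1}\|^{-2}$, and put
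$$a_i:=\eta_{i-1}\varphi_i(u_i)\eta_{i-1}^*.$$

\textit{Claim 1.} There is $\omega_i\in\C[G_0]$ with $\|\omega_i\|_2=1$ such that the unit vector $\eta_i:=\eta_{i-1}\zeta_i(u_i)\omega_i$ satisfies $|\langle D(a_i)\eta_i,\eta_i\rangle|\geq\kappa/10$.

The words $vu_i^jw$ $(v,w\in G_{i-1},\ j\neq0)$ are distinct, so every vector of the stated form is a unit vector. Let $\eta:=\eta_{i-1}\zeta_i(u_i)\omega$. It is orthogonal to $\ell^2(G_{i-1})$, so the Leibniz rule and \eqref{supp} give
$$\langle\Delta(a_i)\eta,\eta\rangle=\langle\Delta(\varphi_i(u_i))\eta_{i-1}^*\eta,\eta_{i-1}^*\eta\rangle.$$
Identify $\ell^2(\gen{u_i}G_0)$ with $\ell^2(\Z)\otimes\ell^2(G_0)$, and extend operators on this subspace by zero. We have $\Delta(u_i)=yu_i=[P_+\otimes y,u_i]$, and hence
$$\Delta(\varphi_i(u_i))=[P_+,\varphi_i]\otimes y.$$
Since $\tau(\eta_{i-1}^*\eta_{i-1})=1$, the projection of $\eta_{i-1}^*\eta$ onto this subspace is $\zeta_i\otimes\omega$. Therefore $|\langle\Delta(a_i)\eta,\eta\rangle|\geq\kappa/4$. By \eqref{jump}, the claim holds either with $\omega_i=\omega$, or with $\omega_i=\omega\xi_k$ for some $k$ so large that $\omega\in\C[\Gamma_k]$.
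\smallskip

After multiplying $\varphi_i$ by a scalar of modulus one, we have $\langle D(a_i)\eta_i,\eta_i\rangle\geq\kappa/10$. We finish the step by choosing a countable set $X_i\supseteq X_{i-1}\cup\{s_i\}$ with $D(a_i)\in L(G_i)$.

Right multiplication by $\zeta_i(u_i)\omega_i$ is isometric on $\ell^2(G_{i-1})$ and commutes with the left action. So $\eta_i$ and $\eta_{i-1}$ define the same state on $L(G_{i-1})$. It follows that
\begin{equation}\label{lower}
\langle D(a_1+\dots+a_n)\eta_n,\eta_n\rangle=\sum_{i=1}^n\langle D(a_i)\eta_i,\eta_i\rangle\geq n\kappa/10.
\end{equation}

\textit{Claim 2.} $\|a_1+\dots+a_n\|\leq2\sqrt n+2$ for all $n$.

Replacing every $s_i$ by $u_i$ turns $X$ into another basis $X'$, and $G_{i-1}\subseteq\gen{X'\setminus\{u_i\}}$. Let $\pi_i$ be the projection of Remark \ref{split} for $X'$ and $u_i$. Then $V_i:=\eta_{i-1}\pi_i$ is a partial isometry with initial projection $\pi_i$. Put
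$$q_i:=V_iV_i^*,\qquad b_i:=V_i\varphi_i(u_i)V_i^*.$$
We have $\|b_i\|\leq1$ and $\|a_i-b_i\|\leq2\|\eta_{i-1}\|^2\|\varphi_i\|_2\leq2^{1-i}$.

The range of $\omega_i\pi_{i+1}$ lies in that of $\pi_i^\perp$. Hence $U_i:=\zeta_i(u_i)\omega_i\pi_{i+1}$ satisfies $U_i=\pi_iU_i$, so that $V_{i+1}=V_iU_i$ and $q_{i+1}\leq q_i$. Since $\overline{\zeta_i}\varphi_i\zeta_i$ has zero constant term, Remark \ref{split} also gives
$$V_{i+1}^*b_iV_{i+1}=U_i^*\varphi_i(u_i)U_i=0.$$
Thus $b_i=q_ib_iq_i$ and $q_{i+1}b_iq_{i+1}=0$. In terms of the mutually orthogonal projections $p_i:=q_i-q_{i+1}$, this means that
$$b_i=p_ib_i+q_{i+1}b_ip_i.$$
Each of the sums $\sum_{i\leq n}p_ib_i$ and $\sum_{i\leq n}q_{i+1}b_ip_i$ has norm at most $\sqrt n$, which proves the claim.
\smallskip

For large $n$, Claim 2 and \eqref{lower} contradict the boundedness of $D$.
\end{proof}

\section{An example of a simple $C^*$-algebra with non-trivial $3$-cocycles}

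In this section we assume that $|X|\geq\aleph_2$. Fix a set $I\subseteq X\setminus\{t_1,t_2,\dots\}$ of cardinality $\aleph_1$, and infinite sets $N_g\subseteq\N$ $(g\in I)$, any two of which have finite intersection. For example, identify $\N$ with the vertices of the binary tree and take $\aleph_1$ distinct branches. We use this family much as in Whitley's proof that $c_0$ is not complemented in $\ell^\infty$ \cite{Whi}, and in the construction of the Johnson--Lindenstrauss space \cite{JL}.

Put $J_k:=\{g\in I:\ k\in N_g\}$. For $\lambda\in\ell^\infty(I)$ define
$$\psi_\lambda(a,b):=\sum_{k=1}^\infty\theta_k\big(\psi_{J_k,\lambda}(a,b)\big)\qquad(a,b\in\C[\Gamma]).$$
By Propositions \ref{sum} and \ref{lift}, $\psi_\lambda$ extends to a bilinear map $A\times A\to M$ of norm at most $10K\|\lambda\|_\infty$. It depends linearly on $\lambda$.

\begin{theorem}\label{main}
For every $\lambda\in\ell^\infty(I)$ the $3$-cocycle $d\psi_\lambda$ takes values in $A$. Its class in $H^3(A,A)$ is zero if and only if $\lambda$ has countable support.
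\end{theorem}

Before proving the theorem we identify $\psi_\lambda$ modulo $A$. For $g\in I$ put
$$L_g:=\Theta_{N_g}\circ\chi_g.$$
This map extends to a bounded linear map $A\to M$, by Corollary \ref{chi} and Proposition \ref{lift}. It vanishes on every word in which $g^{\pm1}$ does not occur, and $L_g(g)=c_{N_g}$.

\begin{lemma}\label{local}
For all $v,w\in\Gamma$ we have
$$\psi_\lambda(v,w)\equiv\sum_{g\in I}\lambda_g\,dL_g(v,w),$$
where only finitely many terms of the sum are non-zero.
\end{lemma}

\begin{proof}
Let $F$ be the finite set of generators from $I$ which occur in $v$ or $w$. The terms with $g\notin F$ vanish. For all large $k$ the set $F\cap J_k$ has at most one element. We check that for such $k$
$$\psi_{J_k,\lambda}(v,w)=\sum_{g\in F\cap J_k}\lambda_g\,d\chi_g(v,w).$$
Form the parts $v_h,w_h$ of Section 3 with respect to $J=J_k$. They vanish for $h\notin F$, so we may assume that $F\cap J_k=\{g\}$. If $g$ occurs in both words, then $v_g=v$ and $w_g=w$, and the equality holds. Otherwise $v_g=0$ or $w_g=0$, and also $d\chi_g(v,w)=0$ by Remark \ref{basic}.

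Each $\theta_k$ takes values in $A$, so finitely many indices $k$ may be ignored. Hence
$$\psi_\lambda(v,w)\equiv\sum_{g\in F}\lambda_g\Theta_{N_g}(d\chi_g(v,w)),$$
and it remains to apply Remark \ref{module}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local} and $d^2=0$, we have $d\psi_\lambda(u,v,w)\in A$ for all $u,v,w\in\Gamma$. By linearity and continuity, $d\psi_\lambda$ takes values in $A$.

Suppose first that $\lambda$ has countable support. For $g$ in the support, choose cofinite subsets $N_g'\subseteq N_g$ which are pairwise disjoint. By Corollary \ref{chi} and Proposition \ref{lift}, the formula
$$L(a):=\sum_g\sum_{k\in N_g'}\theta_k(\lambda_g\chi_g(a))\qquad(a\in\C[\Gamma])$$
defines a bounded map $L:A\to M$, and $L(w)\equiv\sum_g\lambda_gL_g(w)$ for $w\in\Gamma$. By Lemma \ref{local}, the cochain $\psi_\lambda-dL$ takes values in $A$. Its coboundary is $d\psi_\lambda$, so the class of $d\psi_\lambda$ is zero.

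Now suppose that $\lambda$ has uncountable support, and that $d\psi_\lambda=df$ for some $2$-cochain $f$ with values in $A$. Then $\psi_\lambda-f$ is a $2$-cocycle with values in $M$. By Theorem \ref{known} it equals $dL$ for some bounded linear map $L:A\to M$. Thus
\begin{equation}\label{dL}
dL(v,w)\equiv\sum_{h\in I}\lambda_h\,dL_h(v,w)\qquad(v,w\in\Gamma).
\end{equation}
Let $T:=\gen{t_1,t_2,\dots}$.
\smallskip

\textit{Claim.} There are $g\in I$ and an uncountable set $Y\subseteq X\setminus I$ containing all $t_k$, such that $\lambda_g\neq0$, $E_T(L(g))=0$, and $L(s)$ is supported on $B_g$ for every $s\in Y$.

Order $I$ in type $\omega_1$. For each $s\in X\setminus I$, the elements of $I$ involved in $L(s)$ lie in a countable initial segment of $I$. There are $\aleph_1$ such segments, whereas $|X\setminus I|\geq\aleph_2$. So a single countable segment $I_0$ serves for all $s$ in some uncountable set $Y\subseteq X\setminus I$. After enlarging $I_0$ we may include all $t_k$ in $Y$.

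For $w\in\Gamma$ the functional $a\mapsto\langle L(a),w\rangle$ is bounded on $A$. By \eqref{haag} with $n=1$,
$$\sum_{g\in I}|\langle L(g),w\rangle|^2\leq4\|L\|^2.$$
Since $T$ is countable, $E_T(L(g))=0$ for all but countably many $g\in I$. As the support of $\lambda$ is uncountable, it contains such a $g$ outside $I_0$. This proves the claim.
\smallskip

Let $\sigma$ be the automorphism of $M$ which sends $g$ to $-g$ and fixes the other generators. It preserves $A$. For a cochain $F$ put
$$F^\sigma(a_1,\dots,a_n):=\sigma\big(F(\sigma(a_1),\dots,\sigma(a_n))\big),$$
so that $d(F^\sigma)=(dF)^\sigma$. By Remark \ref{basic}, $L_h(w)$ is an $\ell^2$-convergent sum of scalar multiples of elements $vx_kv'$ with $vhv'=w$. Hence $L_g^\sigma=-L_g$, and $L_h^\sigma=L_h$ for $h\in I\setminus\{g\}$. It now follows from \eqref{dL} that the bounded map
$$D:=\tfrac12(L-L^\sigma)-\lambda_gL_g$$
has its coboundary $dD$ valued in $A$.

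For $s\in Y$ we have $L^\sigma(s)=L(s)$ and $L_g(s)=0$, so $D(s)=0$. Also,
$$D(g)=\tfrac12\big(L(g)+\sigma(L(g))\big)-\lambda_gc_{N_g}.$$
Since $E_T\circ\sigma=E_T$, we obtain $E_T(D(g))=-\lambda_gc_{N_g}$. In particular $\tau(D(g))=0$. As $1$ lies in the spectrum of $x_k$, there are unit vectors $\xi_k\in\C[\gen{t_k}]$ with $\langle x_k\xi_k,\xi_k\rangle\geq1/2$. For every $k$ in the infinite set $N_g$ we then have
$$|\langle D(g)\xi_k,\xi_k\rangle|=|\lambda_g|\,\langle x_k\xi_k,\xi_k\rangle\geq|\lambda_g|/2.$$
This contradicts Theorem \ref{rigid}.
\end{proof}

\begin{corollary}\label{cor}
Let $\Gamma$ be a free group of rank at least $\aleph_2$. Then $A=C^*_r(\Gamma)$ is a simple unital $C^*$-algebra with a unique tracial state, and
$$\dim H^3(A,A)\geq2^{\aleph_1}.$$
\end{corollary}

\begin{proof}
Partition $I$ into $\aleph_1$ uncountable sets. The bounded functions which are constant on each of these sets form a copy of $\ell^\infty(\omega_1)$, whose linear dimension is $2^{\aleph_1}$. By Theorem \ref{main}, the linear map $\lambda\mapsto[d\psi_\lambda]$ is injective on this subspace.
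\end{proof}

\begin{remark}
Our cocycles cannot be detected on separable subalgebras. Such a subalgebra lies in $C^*_r(\gen Z)$ for a countable set $Z\subseteq X$. There $\psi_\lambda$ coincides with $\psi_\mu$, where $\mu$ equals $\lambda$ on $Z\cap I$ and is zero elsewhere. By Theorem \ref{main}, $d\psi_\mu$ is the coboundary of a cochain with values in $A$.
\end{remark}

\begin{question}
Is there a separable simple unital $C^*$-algebra $A$ with $H^3(A,A)\neq0$?
\end{question}

The construction of $\psi_\lambda$ needs only $\aleph_1$ generators. The stronger hypothesis on the rank was used just to find the set $Y$.

\begin{question}
Does Corollary \ref{cor} hold for the free group of rank $\aleph_1$? Given $n\geq4$, is $H^n(C^*_r(\Gamma),C^*_r(\Gamma))$ non-zero for free groups $\Gamma$ of sufficiently large rank?
\end{question}

\end{document}
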